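\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:sparse}}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\round}[1]{\operatorname{round}(#1)}

\begin{document}
\title{A short proof of quasi-stability for dictatorships in $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ellis, Filmus and
Friedgut that a sparse Boolean function on $S_n$ with almost all of its Fourier
weight on the first two irreducible representations is close to a union of
cosets of point-stabilizers. We subtract from the function the nearest sum of
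indicators of such cosets, and show by one fourth-moment estimate that the
remainder is small. The error obtained is linear in the Fourier weight outside
those two representations. As an application, we deduce a quasi-stability
result for edge-isoperimetry in the transposition graph.
\end{abstract}

\section{Introduction}

When an extremal problem is solved by an eigenvalue argument, one usually learns
more than the size of the optimum: any nearly optimal set has a characteristic
function lying near a particular low-dimensional space. To turn this into
combinatorial information, one needs to know which Boolean functions lie near
that space. The prototype is the theorem of Friedgut, Kalai and Naor \cite{fkn},
by which a Boolean function on $\{0,1\}^n$ that is nearly affine nearly depends
on at most one coordinate.

In the symmetric group, the place of the affine functions is taken by the span
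$U_1$ of the characteristic functions of the {\em 1-cosets}
$T_{ij}=\{\sigma\in S_n:\sigma(i)=j\}$. Ellis, Friedgut and Pilpel \cite{efp}
showed that the Boolean members of $U_1$ are the {\em dictatorships}, that is,
the characteristic functions of disjoint unions of 1-cosets. Near $U_1$ one also
finds unions of a few overlapping 1-cosets. The `quasi-stability' theorem of
Ellis, Filmus and Friedgut says that, among sparse sets, there is essentially
nothing else. We write $f_1$ for the orthogonal projection of $f$ onto $U_1$,
and $\round{c}$ for the integer nearest to $c$, with ties rounded up.

\begin{theorem}[Ellis, Filmus, Friedgut \cite{EFF1}]\label{thm:main}
For suitable absolute constants $C_0,\epsilon_0>0$, the following is true.
Suppose that $f\colon S_n\to\{0,1\}$ satisfies $\E[f]=c/n\le 1/2$ and
$\E[(f-f_1)^2]\le\epsilon c/n$, with $\epsilon\le\epsilon_0$. Then some union of
$\round{c}$ 1-cosets has a characteristic function $\tilde f$ with
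\[
\E[(f-\tilde f)^2]\le C_0c^2(\epsilon^{1/2}+1/n)/n,
\]
and in addition $|c-\round{c}|\le C_0c^2(\epsilon^{1/2}+1/n)$.
\end{theorem}

Our purpose is to give a simpler proof. Theorem \ref{thm:main} has content only
when $c/n$ is small, and in that range we prove a sharper statement.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $\eta\in(0,1/8]$ with the following property.
Suppose that $f\colon S_n\to\{0,1\}$ satisfies $\E[f]=c/n\le\eta$ and
$\E[(f-f_1)^2]\le\epsilon c/n$. Then some union of $\round{c}$ 1-cosets has a
characteristic function $\tilde f$ with
\[
\E[(f-\tilde f)^2]\le 24\epsilon c/n,
\]
and in addition $|c-\round{c}|\le 8\epsilon c$.
\end{theorem}

The proof in \cite{EFF1} studies the densities of $f$ on the 1-cosets. It finds
exact formulae for two moments of an affine image of $f_1$, bounds the third
moment from below by solving a constrained optimization problem, and then sorts
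the densities to show that about $c$ of them are near $1$. The sequel
\cite{EFF3} treats higher degrees along similar lines, using fourth moments and
more representation theory, and \cite{EFF2} treats balanced functions. Filmus
\cite{filmus} later obtained a linear error bound for all $\E[f]\le 1/2$, so
Theorem \ref{thm:sparse} is not new, apart from its constants. His proof applies
the theorem of \cite{fkn} on random subcubes of $S_n$ to get an approximation
with integer coefficients. It then rewrites this approximation, and estimates
the probability that a random permutation avoids its support, in order to reach
a sum of 1-cosets.

We avoid these steps by not attempting to identify the right 1-cosets. We take
whichever sum of their indicators is nearest to $f$, and study the signed
remainder. Minimality forces the remainder to have mean between $-1/2$ and $1/2$
on every 1-coset, and this weak information turns out to be enough. The proof
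quotes no earlier result and uses no representation theory.

The tools applied to the remainder are familiar. Bounding low-degree weight by a
higher moment goes back to Kahn, Kalai and Linial \cite{kkl}, and Lemma
\ref{lemma:remainder} below is a crude relative of the level-1 inequalities for
$S_n$ in \cite{fklm,klm}. Playing a moment bound against the discreteness of a
remainder is an idea from the work of Kindler and Safra \cite{ks}; see also
Keller and Klein \cite{kk}. Filmus, Li and Minzer \cite{flm}, working in the
Grassmann scheme, remove the pieces on which $f$ is noticeably dense and apply a
level-1 inequality to what is left; they need a separate argument to show that
the removed pieces are nearly full. Finally, Lemma \ref{lemma:moments} is a
moment calculation of the classical kind found in Hoeffding \cite{hoeffding},
and it uses the same centring and inclusion-exclusion as \cite{EFF1}. Our
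contribution is the extremal choice of approximation, together with the
observation that the resulting bound of $1/2$ finishes the proof in one step.

Section 2 fixes notation, and section 3 contains the proofs of both theorems.
Section 4 gives an application to isoperimetry, and section 5 raises two
questions.

\section{Notation and Background}

Expectations are taken over a uniformly random $\sigma\in S_n$, and real
functions on $S_n$ carry the inner product $\langle f,g\rangle=\E[fg]$. Constants
implied by $O(\cdot)$ are absolute. We put $x_{ij}=\mathbf{1}_{T_{ij}}$, so that
$\E[x_{ij}]=1/n$ and
\[
U_1=\mathrm{Span}\{x_{ij}:\ i,j\in[n]\}.
\]
(By \cite{efp}, these are the functions with Fourier transform supported on the
representations indexed by $(n)$ and $(n-1,1)$. We work only with the spanning
set.) As $U_1$ contains the constants and each $x_{ij}$, every
$F\colon S_n\to\mathbb{R}$ satisfies
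\[
\E[F_1]=\E[F],\qquad \E[F_1\mid T_{ij}]=\E[F\mid T_{ij}].
\]

Call a real $n\times n$ matrix {\em centred} if each of its rows and columns sums
to zero. Any matrix can be centred by subtracting the row means and then the
column means. Since $\sum_j x_{ij}=\sum_i x_{ij}=1$, doing this to the
coefficients of a member of $U_1$ changes the function only by a constant. We
can therefore always write
\begin{equation}\label{eq:centred}
F_1=\E[F]+h,\qquad h=\sum_{i,j}b_{ij}x_{ij},\qquad (b_{ij})\text{ centred}.
\end{equation}

Lastly, if $F$ is integer-valued then $|F|\le F^2$, and so
\begin{equation}\label{eq:integer}
|\E[F]|\le\E[|F|]\le\E[F^2].
\end{equation}

\section{The quasi-stability theorem}

We prove Theorem \ref{thm:sparse}, which we restate for convenience, and then
deduce Theorem \ref{thm:main}.

\begin{restated}
There is an absolute constant $\eta\in(0,1/8]$ with the following property.
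Suppose that $f\colon S_n\to\{0,1\}$ satisfies $\E[f]=c/n\le\eta$ and
$\E[(f-f_1)^2]\le\epsilon c/n$. Then some union of $\round{c}$ 1-cosets has a
characteristic function $\tilde f$ with $\E[(f-\tilde f)^2]\le 24\epsilon c/n$,
and in addition $|c-\round{c}|\le 8\epsilon c$.
\end{restated}

\begin{proof}[Proof overview]
Let $g$ be the sum of distinct $x_{ij}$'s nearest to $f$, and let $F=f-g$. Then
$F$ is integer-valued, has small norm, and is exactly as far from $U_1$ as $f$
is. Since adding or removing a 1-coset cannot improve $g$, the coefficients of
$F_1$ are at most about $1/2$ in absolute value. The fourth moment of $F_1$ is
then at most about a quarter of its second moment, whereas a function with
integer values has fourth moment at least as large as its second. So $F_1$ cannot
approximate $F$ well: a fixed fraction of $\E[F^2]$ must lie outside $U_1$. This
says that $\E[(f-g)^2]=O(\E[(f-f_1)^2])$.
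\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
The case $f=0$ is trivial. Otherwise $1/n!\le\E[f]\le 1/8$, so we may assume
throughout that $n\ge4$. We begin with the moment estimate.

\begin{lemma}\label{lemma:moments}
If $(b_{ij})$ is centred and $h=\sum_{i,j}b_{ij}x_{ij}$, then
\[
\E[h\mid T_{ij}]=\tfrac{n}{n-1}\,b_{ij}
\qquad\text{and}\qquad
\E[h^4]\le\Big(\max_{i,j}b_{ij}^2\Big)\E[h^2]+O\big(\E[h^2]^2\big).
\]
\end{lemma}

\begin{proof}
Since the matrix is centred,
\[
\E[h\mid T_{ij}]=b_{ij}+\tfrac1{n-1}\sum_{k\ne i,\ l\ne j}b_{kl}
=b_{ij}+\tfrac{1}{n-1}b_{ij}.
\]
Writing $s=\sum_{i,j}b_{ij}^2$, we get
$\E[h^2]=\frac1n\sum_{i,j}b_{ij}\E[h\mid T_{ij}]=s/(n-1)$.

Now expand $h^4$. The {\em pattern} of a 4-tuple is the partition of
$\{1,2,3,4\}$ that records which of its entries are equal. The product
$x_{i_1j_1}\cdots x_{i_4j_4}$ vanishes unless $(i_1,\ldots,i_4)$ and
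$(j_1,\ldots,j_4)$ have the same pattern $P$. Hence
\[
\E[h^4]=\sum_P\frac{\Sigma_P}{n(n-1)\cdots(n-|P|+1)},
\]
where $|P|$ is the number of parts, and $\Sigma_P$ is the sum of
$b_{i_1j_1}\cdots b_{i_4j_4}$ over all pairs of tuples with pattern $P$. The
pattern with one part contributes
$\frac1n\sum_{i,j} b_{ij}^4\le(\max b_{ij}^2)\,\E[h^2]$. All other denominators
are at least $(n-1)^2$, so it remains to check that $|\Sigma_P|=O(s^2)$.

Remove the `$\ne$' constraints from $\Sigma_P$ by inclusion-exclusion. This gives
a signed sum of $O(1)$ sums, in each of which only equalities are imposed, among
the $i$'s and among the $j$'s. If one of the eight indices is tied to no other,
then summing over it gives zero, because the matrix is centred. Otherwise the
$i$'s are tied all together or in two pairs, and so are the $j$'s. The sum is
then one of
\[
\sum_{i,j}b_{ij}^4,\quad
\sum_i\Big(\sum_j b_{ij}^2\Big)^2,\quad
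\sum_j\Big(\sum_i b_{ij}^2\Big)^2,\quad
\Big(\sum_{i,j}b_{ij}^2\Big)^2,\quad
\sum_{i,k}\Big(\sum_j b_{ij}b_{kj}\Big)^2.
\]
Each of these lies in $[0,s^2]$, the last by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the one we shall apply to the remainder. It also fixes the
value of $\eta$.

\begin{lemma}\label{lemma:remainder}
There is an absolute constant $\eta\in(0,1/8]$ such that if
$F\colon S_n\to\mathbb{Z}$ satisfies $\E[F^2]\le\eta$ and
$|\E[F\mid T_{ij}]|\le1/2$ for all $i,j$, then
\[
\E[F^2]\le8\,\E[(F-F_1)^2].
\]
\end{lemma}

\begin{proof}
Put $v=\E[F^2]$, and write $F_1=\E[F]+h$ as in (\ref{eq:centred}). Then
$\E[h^2]\le v$, and $|\E[F]|\le v$ by (\ref{eq:integer}). Lemma
\ref{lemma:moments} gives first $|b_{ij}|\le|\E[h\mid T_{ij}]|\le\frac12+v$, and
then
\[
\E[h^4]\le\tfrac14v+O(v^2).
\]
By the AM--GM inequality and the integrality of $F$,
\[
Fh\le\tfrac34|F|^{4/3}+\tfrac14h^4\le\tfrac34F^2+\tfrac14h^4
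\]
pointwise. Therefore
\[
\E[F_1^2]=\E[FF_1]=\E[F]^2+\E[Fh]\le\tfrac{13}{16}v+O(v^2),
\]
which is at most $\frac78v$ if $\eta$ is small enough. So
$\E[(F-F_1)^2]=v-\E[F_1^2]\ge v/8$.
\end{proof}

For $L\subset[n]^2$, let $g_L=\sum_{(i,j)\in L}x_{ij}$. Choose $L$ to minimize
$\E[(f-g_L)^2]$, and put $F=f-g_L$. Comparison with the empty set shows that
$\E[F^2]\le\E[f]\le\eta$. By (\ref{eq:integer}), it follows that
$|L|/n=\E[f]-\E[F]\le2\eta\le1/4$.

We claim that $|\E[F\mid T_{ij}]|\le 1/2$ for all $i,j$. Note that
\[
\E[(F\pm x_{ij})^2]-\E[F^2]=\tfrac1n\big(1\pm2\,\E[F\mid T_{ij}]\big).
\]
\begin{itemize}
\item Suppose $(i,j)\in L$. Removing $(i,j)$ from $L$ is no improvement, so
$\E[F\mid T_{ij}]\ge-1/2$. In the other direction, $F\le0$ on $T_{ij}$.
\item Suppose $(i,j)\notin L$. Adding $(i,j)$ to $L$ is no improvement, so
$\E[F\mid T_{ij}]\le1/2$. In the other direction, every other 1-coset has density
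at most $1/(n-1)$ in $T_{ij}$, so $\E[F\mid T_{ij}]\ge-|L|/(n-1)\ge-1/2$.
\end{itemize}
This proves the claim. Since $g_L\in U_1$, we have $F-F_1=f-f_1$, and Lemma
\ref{lemma:remainder} yields
\begin{equation}\label{eq:key}
\E[F^2]\le8\,\E[(f-f_1)^2]\le8\epsilon c/n.
\end{equation}

It remains only to adjust the number of 1-cosets. By (\ref{eq:integer}) and
(\ref{eq:key}),
\[
|c-\round{c}|\le\big|c-|L|\big|=n\,|\E[F]|\le8\epsilon c.
\]
So by adding or removing at most $16\epsilon c$ pairs, we can turn $L$ into a set
$L'$ of size $\round{c}$. Let $\tilde f=\min(g_{L'},1)$, the characteristic
function of the union of the corresponding 1-cosets. As $f$ is Boolean,
$(f-\tilde f)^2\le|f-g_{L'}|$, and hence
\[
\E[(f-\tilde f)^2]\le\E[|F|]+\E[|g_L-g_{L'}|]
\le8\epsilon c/n+16\epsilon c/n=24\epsilon c/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\epsilon_0=1/16$ and $C_0=\eta^{-2}\ge64$. If $c>\eta n$, both error bounds
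exceed $1$, and any union of $\round{c}$ 1-cosets will do. The case $c=0$ is
trivial. If $0<c\le\eta n$, then Theorem \ref{thm:sparse} gives
$|c-\round{c}|\le c/2$, so $\round{c}\ne0$ and $c\ge1/2$. Thus
$24\epsilon c\le48c^2\epsilon^{1/2}$, and the two bounds of Theorem
\ref{thm:sparse} imply those required.
\end{proof}

\begin{remark}
The factor $c$ in the bound $|c-\round{c}|\le8\epsilon c$ is necessary. Take $f$
to be the characteristic function of $T_{11}\cup\cdots\cup T_{1k}$ together with
half of $T_{1,k+1}$, where $n$ is large. Then $c=k+\frac12$ and
$\E[(f-f_1)^2]\le1/(2n)$, so the hypothesis holds with $\epsilon c=1/2$.
\end{remark}

\section{An application}

The {\em transposition graph} joins two elements of $S_n$ when they differ by a
transposition. Let $\partial\A$ be the set of its edges with exactly one end in
$\A\subset S_n$, and let $\Lambda$ be its Laplacian. We need the following
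consequence of the eigenvalue calculation of Diaconis and Shahshahani \cite{ds}.

\begin{fact}
Let $n\ge4$. Then $\Lambda$ annihilates the constants, acts as multiplication by
$n$ on the functions in $U_1$ of mean zero, and has all its eigenvalues on
$U_1^\perp$ at least $2n-2$.
\end{fact}

In particular $|\partial\A|\ge|\A|(n!-|\A|)/(n-1)!$. The sets that nearly attain
this bound are described in \cite{EFF1} by combining Theorem \ref{thm:main} with
a further combinatorial argument. A linear error bound, such as that of
\cite{filmus} or Theorem \ref{thm:sparse}, makes the latter argument unnecessary.

\begin{corollary}
Let $n\ge 4$, let $c\le\eta n$ be a positive integer, and let $\A\subset S_n$
have size $c(n-1)!$. If
\[
|\partial\A|\le\frac{|\A|(n!-|\A|)}{(n-1)!}+\delta n|\A|,
\]
then $|\A\triangle\mathcal{B}|\le48\delta|\A|$ for some union $\mathcal{B}$ of
$c$ 1-cosets.
\end{corollary}

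\begin{proof}
Put $f=\mathbf{1}_{\A}$. By the Fact,
\[
\frac{|\partial\A|}{n!}=\langle f,\Lambda f\rangle
\ge n\,\E[f](1-\E[f])+(n-2)\,\E[(f-f_1)^2].
\]
The hypothesis says that the left-hand side is at most
$n\,\E[f](1-\E[f])+\delta c$. Hence
$\E[(f-f_1)^2]\le\delta c/(n-2)\le2\delta c/n$, and Theorem \ref{thm:sparse}
applies with $\epsilon=2\delta$.
\end{proof}

\section{Conclusion and open problems}

Sparsity was needed in order to start from an approximation, namely $0$, within
squared distance $\eta$ of $f$. More generally, Lemma \ref{lemma:remainder} shows
that if an integer-valued $f$ is within squared distance $\eta$ of some integer
combination of the $x_{ij}$, then the nearest such combination is within squared
distance $8\,\E[(f-f_1)^2]$. Is there an equally short way to find the first,
coarse approximation for a balanced Boolean function near $U_1$? That would be
the main step towards a short proof of the full theorem of \cite{filmus}. It
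would also be interesting to know whether choosing a nearest integer combination
of $t$-cosets can simplify the higher-degree result of \cite{EFF3}.

\end{document}
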